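\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{alemma}{Lemma}
\renewcommand{\thealemma}{A.\arabic{alemma}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\oT}{\overline{T}}
\newcommand{\Dt}{\mathcal{D}_t}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Degenerate Navier-Stokes equations]{A short proof of the breakdown criteria for 3D degenerate compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional isentropic compressible Navier-Stokes equations with viscosities proportional to $\rho^\delta$, $0<\delta<1$. S.~Zhu proved that a regular solution with far field vacuum persists as long as the deformation tensor $D(u)$ stays in $L^1_tL^\infty_x$ and $\nabla\rho^{\delta-1}$ stays bounded in $L^6$ or in $L^\infty$. First, we give a short proof of this theorem. The velocity and its material derivative satisfy the same kind of parabolic inequality, in which only one derivative of the density occurs. One weighted energy estimate, used twice, bounds $\nabla u$ in $L^\infty$, and the remaining estimates are linear. Second, we obtain Zhu's criterion on the torus from a single $H^3$ estimate, and show that the Bresch-Desjardins relation assumed there is not needed.
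\end{abstract}

\subjclass[2020]{35Q30, 35B44, 76N10}
\keywords{Compressible Navier-Stokes equations, degenerate viscosity, far field vacuum, material derivative, breakdown}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Omega$ be $\R^3$ or the torus $\TT^3$. An isentropic viscous gas in $\Omega$, with density $\rho$ and velocity $u$, obeys the system
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\[3pt]
(\rho u)_t+\dv(\rho u\otimes u)+\nabla(A\rho^\gamma)=\dv\big(\rho^\delta Q(u)\big),
\end{cases}
\end{equation}
where
$$
Q(u)=2\alpha D(u)+\beta\dv u\,\mathbb{I}_3,\qquad D(u)=(D_{jk})=\tfrac12\big(\nabla u+(\nabla u)^\top\big).
$$
Viscosities $\alpha\rho^\delta$, $\beta\rho^\delta$ of this form are suggested by kinetic theory \cite{LXY}. The constants are always assumed to satisfy
\begin{equation}\label{par}
A>0,\quad \gamma>1,\quad 0<\delta<1,\quad \alpha>0,\quad \alpha+\beta\ge0 .
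\end{equation}
We prescribe
\begin{equation}\label{init}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad \rho_0>0,
\end{equation}
and, when $\Omega=\R^3$, vacuum at infinity:
\begin{equation}\label{far}
(\rho,u)(t,x)\to(0,0)\quad\text{as }|x|\to\infty .
\end{equation}

Our notation is that of \cite{XZ,Zhu}:
\begin{gather*}
|f|_p=\|f\|_{L^p(\Omega)},\qquad \|f\|_s=\|f\|_{H^s(\Omega)},\qquad \int f=\int_\Omega f\dd x,\\
D^1=\{f\in L^6:\nabla f\in L^2\},\qquad D^2=\{f\in L^1_{loc}:\nabla^2f\in L^2\},\\
Lu=-\dv Q(u)=-\alpha\Delta u-(\alpha+\beta)\nabla\dv u .
\end{gather*}
Repeated indices are summed, and $f_1*f_2$ stands for a bilinear expression with constant coefficients.

For the incompressible Euler equations, Beale-Kato-Majda \cite{BKM} showed that a smooth solution persists while its vorticity is in $L^1_tL^\infty_x$, and Ponce \cite{Ponce} showed the same for $D(u)$. Huang-Li-Xin \cite{HLX} proved Ponce's criterion for \eqref{ns} with $\delta=0$, vacuum being allowed. When $0<\delta<1$, the viscosity per unit mass $\rho^{\delta-1}$ is unbounded in the far field, and the solutions lie in spaces with singular weights. They were constructed locally in time by Xin-Zhu \cite{XZ}, and Zhu \cite{Zhu} found the two breakdown criteria which are the subject of this paper. More recently, Li-L\"u-Yuan \cite{LLY} gave a criterion in exterior domains. It concerns another class of solutions and involves the second derivatives of $\rho^{(\delta-1)/2}$, so it does not contain the results below.

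\subsection{Cauchy problem with far field vacuum}
Here $\Omega=\R^3$. We work with the solutions of \cite{XZ,Zhu}.

\begin{definition}\label{def}
A distributional solution $(\rho,u)$ of \eqref{ns}-\eqref{far} is regular on $[0,T]$ if
\begin{align*}
\mathrm{(A)}\quad&\rho>0,\quad \rho^{\gamma-1}\in C([0,T];H^3),\quad \nabla\rho^{\delta-1}\in L^\infty([0,T];L^\infty\cap D^2);\\
\mathrm{(B)}\quad&u\in C([0,T];H^3)\cap L^2([0,T];H^4),\\
&u_t\in C([0,T];H^1)\cap L^2([0,T];D^2),\\
&\rho^{\frac{\delta-1}2}\nabla u\in C([0,T];L^2),\quad \rho^{\frac{\delta-1}2}\nabla u_t\in L^\infty([0,T];L^2),\\
&\rho^{\delta-1}\nabla u\in L^\infty([0,T];D^1),\\
&\rho^{\delta-1}\nabla^2u\in C([0,T];H^1)\cap L^2([0,T];D^2).
\end{align*}
\end{definition}

\begin{theorem}[Xin-Zhu \cite{XZ}]\label{local}
Suppose that
\begin{equation}\label{data}
\rho_0>0,\quad (\rho_0^{\gamma-1},u_0)\in H^3,\quad \nabla\rho_0^{\delta-1}\in D^1\cap D^2,\quad \nabla\rho_0^{\frac{\delta-1}2}\in L^4,
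\end{equation}
and that the compatibility conditions
\begin{equation}\label{comp}
\rho_0^{\frac{\delta-1}2}\nabla u_0\in L^2,\quad \rho_0^{\delta-1}Lu_0\in L^2,\quad \rho_0^{\frac{\delta-1}2}\nabla\big(\rho_0^{\delta-1}Lu_0\big)\in L^2
\end{equation}
hold. Then \eqref{ns}-\eqref{far} has a unique regular solution on $[0,T_*]$ for some $T_*>0$.
\end{theorem}

\begin{remark}
In \cite{XZ} this is stated for $2\alpha+3\beta\ge0$. We quote it in the range \eqref{par}, as recorded in \cite[Theorem 1.1 and Remark 1.2]{Zhu}, where it is the premise of the breakdown criterion. We use it only to define the solution and to restart it. No estimate from \cite{XZ} or \cite{Zhu} is used.
\end{remark}

The maximal existence time $\oT$ is the supremum of the times $T$ such that this solution continues as a regular solution on $[0,T]$. The cases $q=6$ and $q=\infty$ of the following statement form the main theorem of \cite{Zhu}.

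\begin{theorem}\label{main}
Let \eqref{par} hold, and let $(\rho,u)$ be the regular solution of Theorem \ref{local}. If $\oT<\infty$, then for every $q\in[6,\infty]$,
\begin{equation}\label{crit}
\lim_{T\to\oT}\Big(\sup_{0\le t\le T}|\nabla\rho^{\delta-1}(t)|_q+\int_0^T|D(u)(t)|_\infty\dd t\Big)=\infty .
\end{equation}
\end{theorem}

The proof in \cite{Zhu}, which is the only earlier one known to us, alternates between two reformulations of \eqref{ns}. It contains six different energy estimates for the velocity, up to the level of $u_{tt}$, in a chain of thirteen lemmas. Here there is one reformulation and one energy estimate, Lemma \ref{parabolic}, which is applied first to $u$ and then to $u_t+u\cdot\nabla u$.

\subsection{Periodic problem away from the vacuum}
Here $\Omega=\TT^3$, and the local theory is classical (Lemma \ref{torus}).

\begin{theorem}\label{periodic}
Let \eqref{par} hold, $\rho_0>0$ and $(\rho_0,u_0)\in H^3$. Let $(\rho,u)$ be the solution of \eqref{ns}-\eqref{init} with
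\begin{equation}\label{class}
\rho>0,\quad\rho\in C([0,T];H^3),\quad u\in C([0,T];H^3)\cap L^2([0,T];H^4)
\end{equation}
for all $T$ less than its maximal existence time $\oT$. If $\oT<\infty$, then
$$
\lim_{T\to\oT}\int_0^T|D(u)(t)|_\infty^2\dd t=\infty .
$$
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.3]{Zhu}, except that the Bresch-Desjardins relation $\beta=2\alpha(\delta-1)$ is not assumed.
\end{remark}

In \S2 we rewrite the equations and explain the argument. Three linear estimates are proved in \S3. Theorems \ref{main} and \ref{periodic} are proved in \S4 and \S5, and the appendix states the standard facts that we quote.

\section{Reformulation and main strategy}

\subsection{The equations for the velocity and its material derivative}
Write $\Dt f=\dot f=f_t+u\cdot\nabla f$, and set
$$
h=\rho^{\delta-1},\qquad g=\rho^{\gamma-\delta},\qquad \phi=gh=\rho^{\gamma-1}.
$$
For the solutions under consideration, all powers of $\rho$ belong to $C([0,T];H^3_{loc})$ and are $C^1$ in $(t,x)$. After division of the momentum equation by $\rho$, the system \eqref{ns} reads
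\begin{equation}\label{sys}
\begin{cases}
\dot h=(1-\delta)h\dv u,\\[3pt]
\dot u+hLu=S\nabla h,
\end{cases}
\qquad S=\frac{A\gamma g\,\mathbb{I}_3-\delta Q(u)}{1-\delta}.
\end{equation}
The pressure term $g\nabla h$ is a constant multiple of $\nabla\phi$. From $\Dt\rho^s=-s\rho^s\dv u$ and the rule
\begin{equation}\label{comm}
\Dt\partial_kf=\partial_k\dot f-\partial_ku\cdot\nabla f
\end{equation}
we obtain, for $s\in\R$ and $0\le k\le3$,
\begin{gather}
\Dt\nabla^k\rho^s=\sum_{j=0}^k\nabla^j\rho^s*\nabla^{k+1-j}u,\label{Drho}\\
\Dt\nabla u=\nabla\dot u+\nabla u*\nabla u,\qquad \Dt\nabla^2u=\nabla^2\dot u+\nabla u*\nabla^2u.\label{Du}
\end{gather}
For a vector field $v$ put
$$
E(v)=1+|v|_2^2+|\sqrt h\nabla v|_2^2,\qquad \Gamma(v)=h|\nabla^2v|+|\nabla h||\nabla v| .
$$
By \eqref{Drho} and \eqref{Du},
\begin{gather*}
|\Dt(hLu)-hL\dot u|\le C|\nabla u|\Gamma(u),\qquad |\Dt\nabla h|\le C\Gamma(u),\\
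|S|\le C(g+|\nabla u|),\qquad |\dot S|\le C|\nabla\dot u|+C(g+|\nabla u|)|\nabla u| .
\end{gather*}
The functions $Lu$, $S$ and $\nabla h$ are locally $H^1$ in $(t,x)$, so we may apply $\Dt$ to $\eqref{sys}_2$ by the product rule. Thus, almost everywhere,
\begin{align}
|\Dt u+hLu|&\le C|\nabla h||\nabla u|+Cg|\nabla h|,\label{ineq1}\\
|\Dt\dot u+hL\dot u|&\le C|\nabla h||\nabla\dot u|+C(g+|\nabla u|)\Gamma(u).\label{ineq2}
\end{align}

\subsection{Main strategy}
The inequalities \eqref{ineq1} and \eqref{ineq2} have the same form, and neither contains $\nabla^2h$. If \eqref{crit} fails, the operator $\Dt+hL$ has an estimate with energy $E(v)$ and dissipation $|\Gamma(v)|_2^2$. For $v=u$, it shows that $|\Gamma(u)|_2^2$ is integrable in time. The unweighted Lam\'e estimate gives $|\nabla u|_\infty^2\le CE(\dot u)$, so the squared $L^2$ norm of the last term in \eqref{ineq2} is at most $C|\Gamma(u)|_2^2E(\dot u)$. This is linear in $E(\dot u)$ with an integrable coefficient, and the same estimate therefore bounds $E(\dot u)$. Now $\nabla u$ is bounded, and the estimate of $\nabla^2h$ and $\nabla^3h$ is linear as well.

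The ingredients have the following sources. The form \eqref{sys} and the restart at time $\oT$ are as in \cite{XZ,Zhu}. That division by $\rho$ strengthens the diffusion, and that the convective terms see only the symmetric part of $\nabla u$, are observations used in \cite{HLX}; the latter goes back to \cite{Ponce}. Estimating $\dot u$ instead of $u_t$ is Hoff's idea \cite{Hoff}. The interpolation in \S5 is of Moser's type, as in the continuation principle of \cite[Chapter 2]{Majda}. Our contribution is the reduction to \eqref{ineq1}-\eqref{ineq2} and their treatment by one weighted estimate.

\section{Linear estimates with singular weights}

In \S3 and \S4, $(\rho,u)$ is the solution of Theorem \ref{local}. We suppose that $\oT<\infty$ and that, for some $q\in[6,\infty]$,
\begin{equation}\label{hyp}
\sup_{0\le t<\oT}|\nabla h(t)|_q+\int_0^{\oT}|D(u)|_\infty\dd t=C_0<\infty .
\end{equation}
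The letter $C$ denotes constants depending only on $C_0$, $q$, $\oT$, the initial data and the parameters \eqref{par}. A constant $C_T$ may also depend on the norms in Definition \ref{def} on $[0,T]$, for a fixed $T<\oT$.

\subsection{Transport estimate}

\begin{lemma}\label{transport}
\begin{enumerate}
\item[(i)] On $[0,\oT)$ we have $h\ge C^{-1}$, and $|\phi|_p+|g|_p\le C$ for $2\le p\le\infty$.
\item[(ii)] Let $T<\oT$ and $1\le p<\infty$. Let $f$ be locally integrable, and continuous in $t$ as a distribution in $x$. If $f(0)\in L^p$ and $\dot f\in L^1([0,T];L^p)$, then $f\in C([0,T];L^p)$ and
$$
|f(t)|_p\le C|f(0)|_p+C\int_0^t|\dot f|_p\dd s .
$$
\item[(iii)] If $u\in L^\infty([0,\oT];W^{1,\infty})$, then $\rho$ extends to a positive continuous function on $[0,\oT]\times\R^3$, and \textup{(ii)} also holds for $T=\oT$, with $f(\oT)$ defined as a limit.
\end{enumerate}
\end{lemma}

\begin{proof}
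Let $X(t,y)$ be the flow of $u$. By \eqref{hyp}, its Jacobian
$$
J(t,y)=\exp\int_0^t\dv u(s,X(s,y))\dd s
$$
lies in $[C^{-1},C]$. Moreover,
$$
\rho(t,X(t,y))=\frac{\rho_0(y)}{J(t,y)},\qquad f(t,X(t,y))=f(0,y)+\int_0^t\dot f(s,X(s,y))\dd s .
$$
The first formula gives (i), since $g=\phi/h$. The second gives (ii): composition with $X(t,\cdot)^{\pm1}$ is uniformly bounded on $L^p$, and is strongly continuous in $t$ by the density of $C_c(\R^3)$. In case (iii) the flow is bi-Lipschitz up to $\oT$, and both formulas extend to that time.
\end{proof}

By \eqref{hyp}, part (i) and H\"older's inequality,
\begin{equation}\label{press}
\big|g|\nabla h|^k\big|_2\le C\qquad(k=1,2,3),
\end{equation}
because $k/q\le1/2$. Also $\big||\nabla h|f\big|_2\le C|f|_2^{1-3/q}|\nabla f|_2^{3/q}$ by Lemma \ref{GN}. Hence, for every $\epsilon>0$,
\begin{equation}\label{key}
\big||\nabla h|f\big|_2\le\epsilon|\nabla f|_2+C_\epsilon|f|_2\qquad(f\in H^1).
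\end{equation}

\subsection{Elliptic estimate}
For $R\ge1$, let $\chi$ be a smooth function with $0\le\chi\le1$ and $|\nabla\chi|\le2/R$, equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge2R$. Definition \ref{def} gives $h\le C_T(1+|x|)$ on $[0,T]$. Therefore
\begin{equation}\label{cut}
h|\nabla\chi|\le C_T\mathbf 1_{\{|x|\ge R\}}\quad\text{on }[0,T]\times\R^3 .
\end{equation}
This is all that is needed to integrate by parts against the unbounded weight $h$.

\begin{lemma}\label{elliptic}
Let $v\in H^2$, and let $\eta$ be a Lipschitz function with compact support. Then
\begin{equation}\label{garding}
\frac\alpha2|\eta\nabla^2v|_2^2\le-\int\eta^2Lv\cdot\Delta v+C\big||\nabla\eta||\nabla v|\big|_2^2 .
\end{equation}
Moreover, at each time $t<\oT$,
\begin{equation}\label{well}
|h\nabla^2v|_2\le C|hLv|_2+C\big||\nabla h||\nabla v|\big|_2 .
\end{equation}
\end{lemma}

\begin{proof}
For $f_1,f_2\in H^1$, integration by parts and density give
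$$
\int\eta^2(\partial_if_1\,\partial_kf_2-\partial_kf_1\,\partial_if_2)=2\int\eta f_1(\partial_k\eta\,\partial_if_2-\partial_i\eta\,\partial_kf_2).
$$
Take $(f_1,f_2)=(\partial_iv^j,\partial_kv^j)$ and $(f_1,f_2)=(\dv v,\partial_kv^i)$, and sum over the indices. We find
\begin{align*}
-\int\eta^2Lv\cdot\Delta v\ge{}&\alpha|\eta\nabla^2v|_2^2+(\alpha+\beta)|\eta\nabla\dv v|_2^2\\
&-C\int|\eta||\nabla\eta||\nabla v||\nabla^2v|,
\end{align*}
which implies \eqref{garding}. By Young's inequality, \eqref{garding} gives $|\eta\nabla^2v|_2\le C|\eta Lv|_2+C\big||\nabla\eta||\nabla v|\big|_2$. To get \eqref{well}, take $\eta=\chi h$ and let $R\to\infty$, using \eqref{cut}.
\end{proof}

\subsection{Parabolic estimate}

\begin{lemma}\label{parabolic}
Suppose that, for every $T<\oT$,
\begin{equation}\label{qual}
v\in C([0,T];H^1)\cap L^2([0,T];H^2),\qquad \sqrt h\nabla v\in L^\infty([0,T];L^2).
\end{equation}
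Suppose also that $F=\dot v+hLv$ is a function with
$$
|F|\le C|\nabla h||\nabla v|+r,\qquad |r|_2^2\le b(t)E(v),\qquad \int_0^{\oT}b\dd t\le C .
$$
Then
$$
\sup_{0\le t<\oT}E(v)+\int_0^{\oT}\big(|\Gamma(v)|_2^2+|\dot v|_2^2\big)\dd t\le CE(v)(0)<\infty .
$$
\end{lemma}

\begin{proof}
Fix $T<\oT$. By \eqref{qual} and Fatou's lemma, $E(v)$ is bounded on all of $[0,T]$. Hence $F\in L^2([0,T];L^2)$ and $v_t\in L^2([0,T];L^2_{loc})$. Put $w=\chi^2h$. By \eqref{comm},
\begin{equation}\label{identity}
\begin{split}
\frac12\frac{d}{dt}\int w|\nabla v|^2={}&\frac12\int(\dot w+w\dv u)|\nabla v|^2-\int w\,\partial_ku^j\,\partial_jv\cdot\partial_kv\\
&+\int(hLv-F)\cdot\partial_k(w\,\partial_kv).
\end{split}
\end{equation}
This holds for smooth $v$, and hence for our $v$ by approximation in $L^2_tH^2_{loc}\cap H^1_tL^2_{loc}$.

Since $\partial_jv\cdot\partial_kv$ is symmetric in $j,k$, we may replace $\partial_ku^j$ by $D_{jk}$. Also
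$$
\dot w+w\dv u=(2-\delta)w\dv u+2\chi h\,u\cdot\nabla\chi .
$$
By \eqref{cut}, the first two terms on the right of \eqref{identity} are thus at most
$$
C|D(u)|_\infty E(v)+C_T\int_{|x|\ge R}|\nabla v|^2 .
$$
For the third term, put $\eta=\chi h$ and $\sigma=|\nabla h|+h|\nabla\chi|$. Then $hw=\eta^2$, $|\nabla\eta|\le\sigma$ and $|\nabla w|\le2\chi\sigma$. By \eqref{garding}, this term is at most
\begin{align*}
&\int\eta^2Lv\cdot\Delta v+C\int\big(|F|+\sigma|\nabla v|\big)\big(\eta|\nabla^2v|+\sigma|\nabla v|\big)\\
&\qquad\le-\frac\alpha4|\eta\nabla^2v|_2^2+C|F|_2^2+C|\sigma\nabla v|_2^2 .
\end{align*}
Integrate in time and let $R\to\infty$. All terms containing $C_T$ or $\nabla\chi$ tend to zero by \eqref{cut}, and we are left with
\begin{align*}
&|\sqrt h\nabla v(t)|_2^2+\frac\alpha2\int_0^t|h\nabla^2v|_2^2\dd s\le CI(t),\\
&I(t):=E(v)(0)+\int_0^t\Big(\big(|D(u)|_\infty+b\big)E(v)+\big||\nabla h||\nabla v|\big|_2^2\Big)\dd s<\infty .
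\end{align*}
Since $\dot v=F-hLv$, the integral $\int_0^t|\dot v|_2^2\dd s$ is also at most $CI(t)$. So is $|v(t)|_2^2$, by Lemma \ref{transport}(ii). Thus
$$
E(v)(t)+\int_0^t\big(|\Gamma(v)|_2^2+|\dot v|_2^2\big)\dd s\le CI(t).
$$
Finally, \eqref{key} and $h\ge C^{-1}$ give $\big||\nabla h||\nabla v|\big|_2^2\le\epsilon|\Gamma(v)|_2^2+C_\epsilon E(v)$. We take $\epsilon$ small and apply Gronwall's inequality. The resulting constant does not depend on $T$.
\end{proof}

\section{Cauchy problem with far field vacuum}

We prove Theorem \ref{main} by showing that, under \eqref{hyp}, the solution continues past $\oT$.

\subsection{Estimates on the velocity}

\begin{lemma}\label{velocity}
We have
\begin{gather*}
\sup_{0\le t<\oT}\big(E(u)+E(\dot u)+\|u\|_{W^{1,\infty}}+|\nabla^2u|_6\big)\le C,\\
\int_0^{\oT}\big(|\Gamma(u)|_2^2+|\Gamma(\dot u)|_2^2+\|\dot u\|_2^2+|\Dt\dot u|_2^2\big)\dd t\le C .
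\end{gather*}
\end{lemma}

\begin{proof}
Both $u$ and $\dot u$ satisfy \eqref{qual}. This follows from Definition \ref{def}, because $u\cdot\nabla u\in C([0,T];H^2)$ and
$$
\sqrt h|\nabla(u\cdot\nabla u)|\le C_T\big(\sqrt h|\nabla u|+h|\nabla^2u|\big).
$$

First, by \eqref{ineq1} and \eqref{press}, Lemma \ref{parabolic} applies to $v=u$ with $b=C$. It gives
\begin{equation}\label{first}
\sup_{0\le t<\oT}E(u)+\int_0^{\oT}|\Gamma(u)|_2^2\dd t\le C .
\end{equation}

Second, define $p\in[6,\infty]$ by $1/p+1/q=1/6$. By Lemma \ref{CZ}, $h\ge C^{-1}$, \eqref{sys} and \eqref{first},
$$
|\nabla^2u|_6\le C|hLu|_6\le C|\dot u|_6+C|S|_p|\nabla h|_q\le C\big(|\dot u|_6+1+|\nabla u|_\infty\big).
$$
On the other hand, $|\nabla u|_\infty\le C|\nabla u|_2^{1/4}|\nabla^2u|_6^{3/4}\le C|\nabla^2u|_6^{3/4}$. By the inequalities of Young and Sobolev,
\begin{equation}\label{lip}
|\nabla u|_\infty+|\nabla^2u|_6\le C(1+|\dot u|_6)\le CE(\dot u)^{1/2}.
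\end{equation}

Third, \eqref{lip} shows that the last term in \eqref{ineq2} satisfies
$$
\big|(g+|\nabla u|)\Gamma(u)\big|_2^2\le C|\Gamma(u)|_2^2\,E(\dot u).
$$
In view of \eqref{first}, Lemma \ref{parabolic} applies to $v=\dot u$ with $b=C|\Gamma(u)|_2^2$. Its conclusion, together with \eqref{first}, \eqref{lip} and $h\ge C^{-1}$, gives all the stated bounds.
\end{proof}

\subsection{Higher order estimates}
Set
\begin{gather*}
Y=1+\|\nabla^2h\|_1,\qquad W=\sum_{l=2}^4|h\nabla^lu|_2,\\
N=\sum_{j,l\ge1,\ j+l\le4}\big||\nabla^jh||\nabla^lu|\big|_2 .
\end{gather*}
The Leibniz rule and Lemma \ref{velocity} give
\begin{equation}\label{WN}
\|u\|_4+\|h\nabla^2u\|_2\le C(1+W+N),\qquad W\le C\big(\|h\nabla^2u\|_2+N\big).
\end{equation}

\begin{lemma}\label{density}
We have
$$
\sup_{0\le t<\oT}\big(Y+\|\phi\|_3\big)+\int_0^{\oT}(W+N)^2\dd t\le C .
$$
\end{lemma}

\begin{proof}
Let $T<\oT$. On $[0,T]$, Definition \ref{def} and the inequality $|\nabla^2h|_4^2\le C|\nabla h|_\infty|\nabla^3h|_2$ give $N\le C_T$. By \eqref{WN}, $W\in L^2(0,T)$. Now \eqref{Drho} shows that $|\Dt\nabla^kh|_2\le C(W+N)$ for $k=2,3$, so that Lemma \ref{transport}(ii) yields
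\begin{equation}\label{Y}
Y(t)\le C+C\int_0^t(W+N)\dd s<\infty\qquad(t<\oT).
\end{equation}
We estimate $\phi$, $W$ and $N$ in turn.

First, $\nabla\phi$ is a multiple of $g\nabla h$, $g$ is a power of $h$, and $h\ge C^{-1}$. Hence
$$
\sum_{k=1}^3|\nabla^k\phi|\le Cg\Big(\sum_{k=1}^3|\nabla h|^k+|\nabla^2h|+|\nabla h||\nabla^2h|+|\nabla^3h|\Big).
$$
By Lemma \ref{transport}(i), \eqref{press} and \eqref{key},
\begin{equation}\label{phi}
\|\phi\|_3\le CY .
\end{equation}

Second, for $|\zeta|\le2$, the momentum equation gives
$$
hL\partial^\zeta u=-\partial^\zeta\dot u+\partial^\zeta(S\nabla h)-[\partial^\zeta,h]Lu .
$$
Apart from $\partial^\zeta\dot u$ and a multiple of $\partial^\zeta\nabla\phi$, each term on the right is one of the products that occur in $N$. So \eqref{well}, with $v=\partial^\zeta u$, implies
\begin{equation}\label{W}
W\le C\big(\|\dot u\|_2+Y+N\big)\quad\text{for a.e. }t .
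\end{equation}

Third, by Lemma \ref{velocity}, the terms of $N$ with $j\ge2$ add up to at most
$$
C\|\nabla^2h\|_1|\nabla u|_\infty+|\nabla^2h|_3|\nabla^2u|_6\le CY .
$$
By \eqref{key}, those with $j=1$ add up to at most $\epsilon\|u\|_4+C_\epsilon\|u\|_3$. We interpolate $\|u\|_3$ between $|u|_2\le C$ and $\|u\|_4\le C(1+W)$, and obtain, for every $\epsilon>0$,
\begin{equation}\label{N}
N\le\epsilon W+C_\epsilon Y .
\end{equation}

For small $\epsilon$, \eqref{W} and \eqref{N} give $W+N\le C(\|\dot u\|_2+Y)$. Since $\|\dot u\|_2\in L^2(0,\oT)$, the lemma follows from \eqref{Y}, Gronwall's inequality and \eqref{phi}.
\end{proof}

\subsection{Contradiction argument}

\begin{lemma}\label{endpoint}
The solution extends to a regular solution on $[0,\oT]$, and $(\rho,u)(\oT)$ satisfies \eqref{data} and \eqref{comp}.
\end{lemma}

\begin{proof}
By Lemma \ref{velocity} we may use Lemma \ref{transport}(iii). In particular, $\rho$ is positive and continuous up to $\oT$. From \eqref{Drho}, \eqref{Du} and Sobolev's inequality,
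\begin{align*}
|\Dt\nabla^k\phi|_2&\le C\|\phi\|_3\|u\|_4\qquad(0\le k\le3),\\
|\Dt\nabla^2h|_2+|\Dt\nabla^3h|_2&\le C(W+N),\\
|\Dt\nabla h|_6+|\Dt\nabla\sqrt h|_4&\le C\big(|\Gamma(u)|_6+|\Gamma(u)|_4\big)\le C(W+N),\\
|\Dt(\sqrt h\nabla u)|_2&\le|\sqrt h\nabla\dot u|_2+C|\nabla u|_\infty|\sqrt h\nabla u|_2 .
\end{align*}
The right sides are integrable on $(0,\oT)$ by Lemmas \ref{velocity}, \ref{density} and \eqref{WN}. Hence
\begin{equation}\label{cont}
\begin{aligned}
&\phi\in C([0,\oT];H^3),&&\nabla h\in C([0,\oT];D^1\cap D^2),\\
&\nabla\sqrt h\in C([0,\oT];L^4),&&\sqrt h\nabla u\in C([0,\oT];L^2).
\end{aligned}
\end{equation}
It follows that $|\nabla h|_\infty\le C$.

Next, let $f$ be one of $u$, $\dot u$, $\nabla^2u$, $h\nabla^2u$. The same lemmas and \eqref{WN} give $f\in L^2([0,\oT];H^2)$ and $\dot f\in L^2([0,\oT];L^2)$. For the last two choices of $f$ we use here that $|\dot f|\le C(\Gamma(\dot u)+\Gamma(u))$, by \eqref{Du}. As $u$ is bounded, $f_t\in L^2([0,\oT];L^2)$, and Lemma \ref{LM} shows that $f\in C([0,\oT];H^1)$. In particular,
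$$
u\in C([0,\oT];H^3),\qquad u_t=\dot u-u\cdot\nabla u\in C([0,\oT];H^1)\cap L^2([0,\oT];H^2),
$$
and $|\Gamma(u)|_2\le C$. Since $h\nabla u\in D^1$ for a.e. $t<\oT$, we conclude that
\begin{gather*}
|h\nabla u|_6\le C|\nabla(h\nabla u)|_2\le C|\Gamma(u)|_2\le C,\\
|\sqrt h\nabla u_t|_2\le|\sqrt h\nabla\dot u|_2+C|\sqrt h\nabla u|_2+C|\Gamma(u)|_2\le C .
\end{gather*}
All the requirements of Definition \ref{def} now hold on $[0,\oT]$. At time $\oT$ we also have \eqref{data} and the first two conditions in \eqref{comp}.

For the third condition, use $hLu=S\nabla h-\dot u$, $\sqrt h\le Ch$ and $h|\nabla g|\le Cg|\nabla h|$ to get
\begin{align*}
|\sqrt h\nabla(hLu)|_2\le{}&|\sqrt h\nabla\dot u|_2+C\big|g|\nabla h|^2\big|_2+C|\phi|_\infty|\nabla^2h|_2\\
&+C|h\nabla^2u|_2|\nabla h|_\infty+C|h\nabla u|_6|\nabla^2h|_3\le C
\end{align*}
for a.e. $t<\oT$. Since $hLu\in C([0,\oT];H^1)$, Fatou's lemma carries this bound to $t=\oT$.
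\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The expression in \eqref{crit} is nondecreasing in $T$. If its limit is finite, then \eqref{hyp} holds. By Lemma \ref{endpoint} and Theorem \ref{local}, there is a regular solution on some interval $[\oT,\oT+T_*]$ starting from $(\rho,u)(\oT)$. Every quantity that Definition \ref{def} requires to be continuous in time is determined by $(\rho,u)$ at the same instant; for $u_t$ this follows from \eqref{sys}. The two solutions therefore join to form a regular solution on $[0,\oT+T_*]$, contrary to the definition of $\oT$.
\end{proof}

\section{Periodic problem away from the vacuum}

Now $\Omega=\TT^3$, and $(\rho,u)$ is the solution in Theorem \ref{periodic}. Suppose that $\oT<\infty$ and
$$
m(t):=1+|D(u)(t)|_\infty\in L^2(0,\oT).
$$
Constants now depend on this norm in place of $C_0$. The formula for $\rho$ in the proof of Lemma \ref{transport} gives $C^{-1}\le\rho\le C$. Put
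$$
y=|\nabla^3h|_2,\qquad z^2=\alpha|\nabla\Delta u|_2^2+(\alpha+\beta)|\dv\Delta u|_2^2\ge\alpha|\nabla^3u|_2^2 .
$$

\begin{lemma}\label{tame}
We have $\|u\|_{W^{1,6}}\le C(1+|D(u)|_6)$ and $|\nabla^3\phi|_2\le Cy$. For every $\epsilon>0$,
$$
K:=\sum_{j=1}^2\big||\nabla^jh||\nabla^{4-j}u|\big|_2\le\epsilon|\nabla^4u|_2+C_\epsilon\,my .
$$
\end{lemma}

\begin{proof}
The average $\int\rho u/\int\rho$ is constant in time, and $u$ differs from it by at most $C|\nabla u|_6$. Korn's inequality (Lemma \ref{CZ}) gives the first claim. By Lemma \ref{GN}, $|\nabla^jh|_{6/j}\le Cy^{j/3}$ for $j=1,2$, and the second claim follows by the chain rule. Finally, the identity
$$
\partial_j\partial_ku^i=\partial_jD_{ik}+\partial_kD_{ij}-\partial_iD_{jk}
$$
shows that $|\nabla^{4-j}u|\le C|\nabla^{3-j}D(u)|$ for $j=1,2$. By Lemma \ref{GN} again,
$$
K\le C\sum_{j=1}^2|\nabla^jh|_{\frac6j}\,|\nabla^{3-j}D(u)|_{\frac6{3-j}}\le C\sum_{j=1}^2(my)^{\frac j3}|\nabla^4u|_2^{1-\frac j3},
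$$
and we apply Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic}]
Apply $\nabla^3$ to $\eqref{sys}_1$ and multiply by $\nabla^3h$. The terms which contain only one derivative of $u$ are multiples of
$$
\dv u\,|\nabla^3h|^2\quad\text{and}\quad \partial_ku^j\,\partial_j\nabla^2h\cdot\partial_k\nabla^2h=D_{jk}\,\partial_j\nabla^2h\cdot\partial_k\nabla^2h .
$$
We may integrate along the flow, since $\Dt\nabla^3h\in L^2([0,T];L^2)$ for $T<\oT$ by \eqref{Drho} and \eqref{class}. The result is
\begin{equation}\label{py}
\frac{d}{dt}y^2\le Cmy^2+Cy\big(K+|\nabla^4u|_2\big).
\end{equation}

Next, apply $\Delta$ to $\eqref{sys}_2$:
$$
\Delta u_t+hL\Delta u=G:=\Delta(S\nabla h)-[\Delta,h]Lu-\Delta(u\cdot\nabla u).
$$
By Lemma \ref{tame} and the inequalities of Sobolev and Poincar\'e,
\begin{align*}
|G|_2&\le C\big(|\nabla^3\phi|_2+|Q(u)|_\infty y+K+|u|_\infty|\nabla^3u|_2+|\nabla u|_6|\nabla^2u|_3\big)\\
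&\le CK+Cm(y+z).
\end{align*}
In particular $\Delta u_t\in L^2([0,T];L^2)$, and we may multiply the equation by $L\Delta u$. Since $|L\Delta u|_2\ge\alpha|\nabla^4u|_2$ by Parseval's identity,
\begin{equation}\label{pz}
\frac{d}{dt}z^2+C^{-1}|\nabla^4u|_2^2\le C|G|_2^2\le CK^2+Cm^2(y^2+z^2).
\end{equation}

Add \eqref{py} and \eqref{pz}, and absorb $|\nabla^4u|_2^2$ by means of Lemma \ref{tame} and Young's inequality. This leaves
$$
\frac{d}{dt}(y^2+z^2)\le Cm^2(y^2+z^2).
$$
Thus $y$ and $z$ are bounded on $[0,\oT)$. Then $|D(u)|_6\le Cz\le C$, and Lemma \ref{tame} bounds $u$ itself. Consequently $\|(\rho,u)\|_3+|1/\rho|_\infty\le C$ on $[0,\oT)$. Lemma \ref{torus}, applied at a time close to $\oT$, continues the solution past $\oT$, which is a contradiction.
\end{proof}

\section*{Appendix. Some basic lemmas}

Besides Sobolev's embeddings, we use the following cases of the Gagliardo-Nirenberg inequality.

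\begin{alemma}[\cite{Nir}]\label{GN}
On $\R^3$, whenever the norms on the right are finite,
\begin{gather*}
|f|_p\le C|f|_2^{1-\theta}|\nabla f|_2^{\theta}\qquad\Big(\frac1p=\frac12-\frac\theta3,\quad 0\le\theta\le1\Big),\\
|f|_\infty\le C|f|_2^{1/4}|\nabla f|_6^{3/4},\qquad |\nabla f|_4^2\le C|f|_\infty|\nabla^2f|_2 .
\end{gather*}
For $f\in H^3(\TT^3)$ and $j=1,2$, one has $|\nabla^jf|_{6/j}\le C|f|_\infty^{1-j/3}|\nabla^3f|_2^{j/3}$.
\end{alemma}

The next two estimates follow from the $L^6$ boundedness of the Riesz transforms.

\begin{alemma}[\cite{SW}]\label{CZ}
If $v\in W^{2,6}(\R^3)$, then $|\nabla^2v|_6\le C|Lv|_6$. If $v\in W^{1,6}(\TT^3)$, then $|\nabla v|_6\le C|D(v)|_6$.
\end{alemma}

\begin{alemma}[{\cite[Chapter 1]{LM}}]\label{LM}
If $f\in L^2([0,T];H^2(\R^3))$ and $f_t\in L^2([0,T];L^2(\R^3))$, then $f\in C([0,T];H^1(\R^3))$.
\end{alemma}

The last statement is the standard local theory for symmetric hyperbolic-parabolic systems.

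\begin{alemma}[cf.\ \cite{Kaw}]\label{torus}
Let \eqref{par} hold, $(\rho_0,u_0)\in H^3(\TT^3)$ and $\rho_0>0$. Then \eqref{ns}-\eqref{init} has a unique solution in the class \eqref{class}, for a time $T>0$ which depends only on the parameters and on an upper bound for $\|(\rho_0,u_0)\|_3+|1/\rho_0|_\infty$.
\end{alemma}

\end{document}
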